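\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\T}{\mathrm T}
\newcommand{\D}{\mathcal D}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Proof}{\noindent\emph{Proof:} }
\newcommand{\QED}{\hfill{\bf Q.E.D.}\par\medskip}

\title{Hermite-type matrix orthogonal polynomials of arbitrary size\\ and non-commutative Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cafasso and de la Iglesia connected two families of $2\times2$ Hermite-type orthogonal polynomials with a non-commutative Painlev\'e IV equation, and conjectured that the underlying double integral formulas hold in every size. We prove both conjectures. For every size we express the Fredholm determinant through a pole-free solution of a non-commutative Painlev\'e IV system, which is determined by its behavior at infinity. We then obtain a system of Painlev\'e IV type for every weight solving a Pearson equation with linear matrix coefficients, with a separate threshold in each component. Finally, we show that the edge limit of the kernel is scalar for every polynomial matrix factor, and we give critically scaled weights whose limit is not scalar and leads to a matrix Painlev\'e II system.
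\end{abstract}

\section{Introduction}

Let $h_0,h_1,\dots$ be the Hermite functions, orthonormal in $L^2(\R)$, and put $K^0_n(x,y)=\sum_{k<n}h_k(x)h_k(y)$. This is the correlation kernel of the Gaussian unitary ensemble. The largest eigenvalue has distribution function $\det(\Id-\chi_sK_n^0)$, where $\chi_s$ is the indicator of $[s,\infty)$. Tracy and Widom \cite{TW2} proved that the logarithmic derivative $\sigma$ of this determinant satisfies
\[
(\sigma'')^2+4(\sigma')^2(\sigma'+2n)-4(s\sigma'-\sigma)^2=0,
\]
a form of Painlev\'e IV. Cafasso and de la Iglesia \cite{CdI} found a non-commutative counterpart for two families of matrix orthogonal polynomials (MOP) due to Dur\'an and Gr\"unbaum \cite{DG}. Their theorems concern size $2$. They rest on double integral formulas that were checked in sizes $2$ and $3$ and conjectured in general. Our purpose is to remove the restriction on the size, and then the restriction to these two families.

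We first fix the notation. Weights are written as $W=E^*E$, where $E(x)$ is an analytic $N\times N$ matrix function with Gaussian decay and $\det E\not\equiv0$. Let $P_k$ be orthonormal MOP, $\int P_kWP_l^*\,dx=\delta_{kl}I$, and let $\Phi_k=P_kE^*$. The Christoffel--Darboux (CD) kernel
\[
K_n(x,y)=\sum_{k<n}\Phi_k(x)^*\Phi_k(y)
\]
is the kernel of the orthogonal projection of $L^2(\R,\C^N)$ onto
\[
V_n=\{Ev:\ v\in\C^N[x],\ \deg v<n\}.
\]
In \cite{CdI} the operators act on rows, so $x$ and $y$ are exchanged. For a real matrix $S=\diag(s_1,\dots,s_N)$ let $\chi_S=\diag(\chi_{s_1},\dots,\chi_{s_N})$. If the columns of $\Xi$ form a basis of $V_n$, then
\begin{equation}\label{gram}
F_n(S):=\det(\Id-\chi_SK_n)=\frac{\det\int\Xi^*(I-\chi_S)\Xi\,dx}{\det\int\Xi^*\Xi\,dx}.
\end{equation}
This is positive, because the elements of $V_n$ are analytic. In the determinantal process on $\R\times\{1,\dots,N\}$ with kernel $K_n$, it is the probability that for each $j$ no particle on the $j$-th line exceeds $s_j$. We write $F_n(s)$ when $S=sI$.

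In Section \ref{sec2} we prove the two conjectures of \cite[Remarks 2.2 and 2.3]{CdI} for all $N$ and $n$, with an explicit construction of the matrices involved (Theorem \ref{thm1}). Much is now known about the polynomials of the first family in arbitrary size \cite{IKR,DER}, but we know of no earlier proof of these formulas. Our proof works with the space $V_n$ and its Bargmann transform \cite{Ba}, and needs no formula for the polynomials.

In Section \ref{sec3} we obtain the non-commutative Painlev\'e IV system for both families in every size, with boundary conditions that determine the solution (Theorem \ref{thm2} and Corollary \ref{cor}). We use the resolvent method of \cite{TW2}, recalled in Appendix \ref{app}. Theorem \ref{thm3} then treats every weight with $\pa_xE=E(xG_1+G_0)$, where $G_0$ is arbitrary and the spectrum of $G_1$ lies in the open left half-plane. These two matrices need not commute. The independent variable is the matrix $S$, as in the non-commutative Painlev\'e II equation of \cite{RR,BC}. Ladder relations and difference equations for such weights on the whole line were studied in \cite{GIM,BFM}. Truncating the weight is a standard device in the scalar case \cite{CP}. Laguerre-type matrix weights are treated in \cite{CdI2}, and an integro-differential Painlev\'e IV equation for a scalar finite temperature kernel was recently found in \cite{BCJT}.

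Section \ref{sec4} addresses the question, raised at the end of \cite{CdI}, of whether a Hermite-type kernel can have a non-scalar limit at the edge. It cannot if $e^{x^2/2}E$ is a fixed polynomial (Theorem \ref{thm4}). It can for weights $e^{-x^2}e^{xG^*}e^{xG}$ with $G$ of order $n^{1/6}$ (Theorem \ref{thm5}). For Airy asymptotics of the polynomials themselves, in a different scaling of the matrix factor, see \cite{DR}.

\section{Double integral formulas in arbitrary size}\label{sec2}

Let $A$ be the $N\times N$ matrix with real entries $\nu_1,\dots,\nu_{N-1}$ on the first superdiagonal and zeros elsewhere. Put $B=A(I+A)^{-1}$ and $J_k=\diag(k-1,\dots,1,0)$. We label the two families by $d\in\{1,2\}$:
\begin{equation}\label{fam}
E(x)=e^{-x^2/2}Y(x),\qquad Y(x)=e^{A^\T x}\ \ (d=1),\qquad Y(x)=e^{B^\T x^2}\ \ (d=2).
\end{equation}
Set $p=d(N-1)+1$ and $\Lambda=dJ_N$. The diagonal entries of $\Lambda$ are $\Lambda_i=d(N-i)$, and $[A,\Lambda]=-dA$.

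Fix $n\ge0$. For $m\in\mathbb Z$ let $\omega_m$ be the diagonal matrix whose $i$-th entry is $2^k/k!$ with $k=m-\Lambda_i$; this is $0$ when $k<0$. Let $U_m$ be the matrix whose columns are the vectors $v_i=e^{-A}e_i$ with $\Lambda_i\le m-n$. Define
\begin{equation}\label{Pi}
\Pi_m=U_m(U_m^\T\omega_mU_m)^{-1}U_m^\T\omega_m\quad(m\ge n),\qquad \Pi_m=0\quad(m<n).
\end{equation}
The inverse exists because the rows of $U_m$ with $\Lambda_j\le m-n$ form a unitriangular block, and $\omega_m\geq0$ is positive at these indices. Note that $\Pi_m=I$ for $m\ge n+p-1$.

\begin{theorem}\label{thm1}
For all $N\ge1$, $n\ge0$ and $d\in\{1,2\}$, each matrix $\Pi_m-\Pi_{m-1}$ has rank at most one. Write it as $b_mc_m^\T$, with $b_m=c_m=0$ if it vanishes. Let $B_n$ have columns $b_{n+p-1},\dots,b_n$, and let $\hat B_n$ have rows $c_{n+p-1}^\T,\dots,c_n^\T$. Then $B_n\hat B_n=I_N$ and
\begin{multline}\label{double}
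K_n(x,y)=\frac{2e^{(y^2-x^2)/2}}{(2\pi i)^2}\int_{\mathcal I}dw\oint_\gamma dz\;
z^{\Lambda}B_nz^{-J_p}w^{J_p}\hat B_nw^{-\Lambda}\\
\times\Big(\frac wz\Big)^n\frac{e^{w^2-2yw-z^2+2zx}}{w-z}.
\end{multline}
Here $\gamma$ is a positively oriented circle centered at $0$, and $\mathcal I$ is an upward vertical line to its right.
\end{theorem}

For $d=1$ we have $p=N$ and $\hat B_n=B_n^{-1}$. For $d=2$ we have $p=2N-1$. These are the two conjectured formulas.

\subsection{An expansion of the CD kernel}

For $k\in\mathbb Z$ put
\[
f_k(x)=\frac1{2\pi i}\oint_\gamma e^{-z^2+2zx}\frac{dz}{z^{k+1}},\qquad
g_k(y)=\frac1{\pi i}\int_{\mathcal I}w^ke^{w^2-2yw}\,dw .
\]
Then $f_k'=2f_{k-1}$, $g_k'=-2g_{k+1}$, and $f_k=0$ for $k<0$. For $k\ge0$, $k!f_k$ is the usual Hermite polynomial, and
\begin{equation}\label{norm}
\int f_k^2e^{-x^2}dx=\sqrt\pi\,\frac{2^k}{k!},\qquad \sqrt\pi\,\frac{2^k}{k!}\,g_k=f_ke^{-x^2}.
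\end{equation}
We write $f_{m-\Lambda}=\diag(f_{m-\Lambda_i})$, and likewise for $g$.

\begin{lemma}\label{lem1}
We have
\begin{equation}\label{exp}
K_n(x,y)=e^{(y^2-x^2)/2}\sum_{m\ge0}f_{m-\Lambda}(x)\,(I-\Pi_m)\,g_{m-\Lambda}(y).
\end{equation}
\end{lemma}

\Proof Give $\C^N[x]$ the scalar product with weight $e^{-x^2}$. It is the orthogonal sum of the spaces $\mathcal E_m=f_{m-\Lambda}\C^N$, $m\geq 0$. Let $\mathcal P_n$ be the space of vector polynomials of degree less than $n$. We must find the projection onto $Y\mathcal P_n$.

The operator $\mathcal G=e^{\pa^2/4}$ maps $f_k$ to $2^kx^k/k!$, commutes with $\pa$, and satisfies $\mathcal Gx=(x+\pa/2)\mathcal G$. Let $Z=\mathcal GY$. If $d=1$, then $Z'=A^\T Z$. If $d=2$, then $Z'=B^\T(2xZ+Z')$, and so $Z'=2xA^\T Z$ because $(I-B)^{-1}B=A$. In both cases $Z=e^{A^\T x^d}Z(0)$. Since $d\le2$, the operator $x+\pa/2$ maps $e^{A^\T x^d}\mathcal P_k$ into $e^{A^\T x^d}\mathcal P_{k+1}$. Comparing dimensions, we get
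\[
\mathcal G(Y\mathcal P_n)=e^{A^\T x^d}\mathcal P_n .
\]
Now $e^{A^\T x^d}x^ke_i=x^{m-\Lambda}e^{A^\T}e_i$ with $m=k+\Lambda_i$. Hence $Y\mathcal P_n$ is the sum of its intersections with the $\mathcal E_m$. The $m$-th intersection has the basis
\[
\mathcal G^{-1}\big(x^{m-\Lambda}e^{A^\T}e_i\big),\qquad m-n<\Lambda_i\le m .
\]
By \eqref{norm}, the scalar product of this element with $f_{m-\Lambda}v_l$ is $\sqrt\pi\,e_i^\T e^Ae^{-A}e_l=\sqrt\pi\,\delta_{il}$. The elements $f_{m-\Lambda}v_l$ with $\Lambda_l\le m-n$ have Gram matrix $\sqrt\pi\,U_m^\T\omega_mU_m$, so they are independent. By a dimension count they span the orthogonal complement of the intersection in $\mathcal E_m$.

By \eqref{norm} again, the projection onto this complement has kernel $f_{m-\Lambda}(x)\Pi_mg_{m-\Lambda}(y)$ with respect to $dy$. The projection onto $\mathcal E_m$ has kernel $f_{m-\Lambda}(x)g_{m-\Lambda}(y)$. Subtract, sum over $m$, and conjugate by $e^{-x^2/2}$. \QED

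\subsection{Proof of Theorem \ref{thm1}}

The difference $\Pi_m-\Pi_{m-1}$ vanishes unless $n\le m\le n+p-1$, and $\Pi_n$ has rank one. Let $n<m\le n+p-1$. Write $\mathcal V_r$ for the span of $v_N,\dots,v_{N-r+1}$. For some $r<N$ we have
\[
\Ran U_{m-1}=\mathcal V_r\subset\Ran U_m\subset\mathcal V_{r+1}.
\]
In particular $\Pi_m-\Pi_{m-1}=\Pi_m(I-\Pi_{m-1})$. By \eqref{Pi}, it suffices to show that the linear map
\[
\ell(v)=v^\T\omega_m(I-\Pi_{m-1})
\]
has rank at most one on $\mathcal V_{r+1}$.

We have $(m-\Lambda)\omega_m=2\omega_{m-1}$ and $U_{m-1}^\T\omega_{m-1}(I-\Pi_{m-1})=0$. So $\ell$ vanishes on $(m-\Lambda)\mathcal V_r$. Moreover $e^A\Lambda e^{-A}=\Lambda-dA$ gives
\[
(m-\Lambda)v_i=(m-\Lambda_i)v_i+d\nu_{i-1}v_{i-1},
\]
and $m-\Lambda_i\ge n+1>0$ for $v_i\in\mathcal V_r$. Thus $(m-\Lambda)\mathcal V_r$ is a hyperplane in $\mathcal V_{r+1}$, which proves the bound on the rank. By telescoping, $B_n\hat B_n=\Pi_{n+p-1}=I$.

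It remains to evaluate the integral. We have
\[
z^{\Lambda}B_nz^{-J_p}w^{J_p}\hat B_nw^{-\Lambda}(w/z)^n=\sum_k z^{\Lambda-k}(\Pi_k-\Pi_{k-1})w^{k-\Lambda}.
\]
Insert $(w-z)^{-1}=\sum_{j\ge0}z^jw^{-j-1}$. The right side of \eqref{double} becomes
\[
e^{(y^2-x^2)/2}\sum_k\sum_{m<k}f_{m-\Lambda}(x)(\Pi_k-\Pi_{k-1})g_{m-\Lambda}(y).
\]
Summing over $k>m$ gives \eqref{exp}. \QED

\begin{remark}
For $N=2$ and $d=1$, formula \eqref{Pi} gives $\Pi_n=(1+n\nu^2/2)^{-1}(-\nu,1)^\T(-n\nu/2,1)$. We may therefore take $B_n=\left(\begin{smallmatrix}1&-\nu\\ n\nu/2&1\end{smallmatrix}\right)$, as in \cite{CdI}. The case $d=2$ reproduces the $2\times3$ matrix of that paper in the same way.
\end{remark}

\section{Fredholm determinants and non-commutative Painlev\'e IV}\label{sec3}

From now on $n\ge1$.

\subsection{The two families}

Put $M=nI_p+J_p$, with diagonal entries $M_l$. Define matrices $\phi$ and $\psi$, of sizes $N\times p$ and $p\times N$, by
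\[
\phi_{il}=\sqrt2\,e^{-x^2/2}(B_n)_{il}f_{M_l-\Lambda_i-1},\qquad
\psi_{li}=\sqrt2\,e^{x^2/2}(\hat B_n)_{li}\,g_{M_l-\Lambda_i}.
\]
If $\Lambda_i>m$, the $i$-th columns of $\Pi_m$ and $\Pi_{m-1}$ vanish. So no $g_k$ with $k<0$ occurs, and all entries of $\phi$ and $\psi$ are multiples of Hermite functions.

\begin{theorem}\label{thm2}
For every $N$ and both families \eqref{fam}, the system
\begin{equation}\label{qr}
\begin{aligned}
q''&=(s^2+1)q+2(\Lambda q-qM)+2qrq,\\
r''&=(s^2-1)r+2(r\Lambda-Mr)+2rqr
\end{aligned}
\end{equation}
has exactly one solution with $q=\phi+O(e^{-s^2})$ and $r=\psi+O(e^{-s^2})$ as $s\to+\infty$. This solution is analytic on $\R$, and $r(s)$ has rank $N$ for every real $s$. Moreover
\begin{equation}\label{TWf}
\begin{gathered}
F_n(s)=\exp\Big(-\int_s^\infty(x-s)\Tr\big(q(x)r(x)\big)\,dx\Big),\\
(\log F_n)'=\tfrac12\Tr(qr'-q'r).
\end{gathered}
\end{equation}
\end{theorem}

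\Proof Write $K=K_n$ and $\mathcal H=-\pa^2+x^2+2\Lambda$. Hermite's equation and \eqref{exp} give
\begin{equation}\label{osc}
\begin{gathered}
\mathcal H\phi=\phi(2M-1),\qquad \mathcal H\psi^\T=\psi^\T(2M+1),\\
\mathcal H_xK=(-\pa_y^2+y^2)K+2K\Lambda .
\end{gathered}
\end{equation}
Differentiating \eqref{exp} and shifting the summation index, we find
\begin{equation}\label{lower}
(\pa_x+\pa_y+x-y)K(x,y)=-\phi(x)\psi(y).
\end{equation}

\emph{The equations.} Let $\rho$ and $R(x,y)$ be the resolvent and its kernel on $(s,\infty)$, as in Appendix \ref{app}. Put
\[
Q=\rho\phi,\qquad q=Q(s),\qquad r=(\rho\psi^\T)(s)^\T,\qquad R_0=R(s,s).
\]
These are analytic in $s$, since $K$ has finite rank and $F_n>0$. By \eqref{lower} and \eqref{A3}, the kernel of $\rho\dot K\rho$ is $-Q(x)(\rho\psi^\T)(y)^\T-(x-y)R(x,y)$. So \eqref{A2} gives
\[
R_0'=-qr.
\]
Together with $(\log F_n)'=\Tr R_0$, this proves the first formula in \eqref{TWf}.

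Apply $\mathcal H$ to $Q=\phi+\int_s^\infty K(\cdot,y)Q(y)\,dy$, use \eqref{osc}, and integrate by parts twice. After applying $\rho$ we obtain
\begin{equation}\label{HQ}
\mathcal HQ=Q(2M-1)+R_y(x,s)\,q-R(x,s)\,Q_x(s).
\end{equation}
By \eqref{A1}, at $x=y=s$ we have
\begin{gather*}
Q_x=q'+R_0q,\qquad Q_{xx}=q''+R_0'q+R_0q'+R_xq,\\
R_x+R_y=R_0'+R_0^2 .
\end{gather*}
Substituting these in \eqref{HQ} at $x=s$ leaves
\[
q''=(s^2+2\Lambda-2R_0')q-q(2M-1),
\]
which is the first equation of \eqref{qr}. The same computation applies to $r^\T$, with $2M+1$ in place of $2M-1$. Since $R_0$ is symmetric, it gives the second equation. The system implies $\Tr(qr'-q'r)'=-2\Tr qr$, and the second formula in \eqref{TWf} follows.

\emph{Uniqueness.} By the Neumann series, $q-\phi$ and $r-\psi$ are $O(s^Ce^{-3s^2/2})$. Let $Z$ be the difference of two solutions $(q,r)$ with the stated behavior. For large $s$ we have $Z=O(e^{-s^2})$ and $|Z''|\le(s^2+C)|Z|$ in the Euclidean norm. Hence $Z'=O(s^2e^{-s^2})$. The function $\mathcal N=s^2|Z|^2+|Z'|^2$ satisfies $\mathcal N'\ge-(2s+C/s)\mathcal N$. Thus $s^Ce^{s^2}\mathcal N$ is nondecreasing. It tends to $0$, so $Z=0$.

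\emph{The rank.} Transposing \eqref{lower} gives, for $g\in V_n$,
\[
(\Id-K)(x-\pa)g=\psi^\T\int\phi^\T g\,dx .
\]
The operator $x-\pa$ maps $V_n$ into $V_{n+1}$. It multiplies the leading coefficient by $2I$ if $d=1$ and by $2(I-B^\T)$ if $d=2$, and both matrices are invertible. Hence the columns of $\psi^\T$ span a space containing the $N$-dimensional space $V_{n+1}\ominus V_n$.

It now suffices to show that $f\mapsto(\rho f)(s)$ is injective on $V_{n+1}\ominus V_n$. For $f$ in this space, $\rho f=f+K\chi_s\rho f$ lies in $V_{n+1}$, and $K(1-\chi_s)\rho f=0$. If $(\rho f)(s)=0$, then $\rho f=(x-s)g$ with $g\in V_n$. Therefore $\int_{-\infty}^s(x-s)|g|^2dx=0$. So $g=0$, and then $f=0$. \QED

System \eqref{qr} corresponds to the symmetric formulation in \cite{CdI}. We now pass to the variables of the main theorems of that paper.

\begin{cor}\label{cor}
For every $N$ and both families there are $p\times p$ matrix functions $y,z$, analytic on $\R$, with $\det y\not\equiv0$ and $(\log F_n)''=-2\Tr z$, such that $u=y'y^{-1}+2s$ satisfies
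\begin{equation}\label{uz}
\begin{aligned}
u'&=-u^2+2su+4z-2n+2[J_p,y]y^{-1},\\
z''&=2u'z+2uz'-2sz'+2[z,J_p].
\end{aligned}
\end{equation}
For the first family $y=e^{-s^2/2}r^\T$ and $z=\frac12(qr)^\T$, and $u$ has no real poles.
\end{cor}

\Proof If $d=1$, then $\Lambda=J_p$, and $r$ is square and invertible.

If $d=2$, we first make $q$ and $r$ square. The entries of $\Lambda$ occupy the odd positions of $J_p$. Put the rows of $q$ and the columns of $r$ in the odd positions of $p\times p$ matrices $\tilde q$ and $\tilde r$. Let the even rows of $\tilde q$ be zero, so that $\tilde r\tilde q=rq$. Fill the even columns of $\tilde r$ by solving the linear equation
\[
\tilde r''=(s^2-1)\tilde r+2(\tilde rJ_p-M\tilde r)+2(rq)\tilde r,
\]
which decouples into columns. Since $r(0)$ has rank $N$, the initial data can be chosen so that $\tilde r(0)$ is invertible. Then $(\tilde q,\tilde r)$ solves \eqref{qr} with $\Lambda=J_p$, and $\Tr\tilde q\tilde r=\Tr qr$. We drop the tildes.

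In both cases put $y=e^{-s^2/2}r^\T$, $z=\frac12r^\T q^\T$ and $\mu=yMy^{-1}$. Then $(r^\T)'=(u-s)r^\T$, and \eqref{qr} gives
\[
(r^\T)''=(s^2-1+2J_p+4z-2\mu)r^\T .
\]
This is the first equation of \eqref{uz}. Next, $v=\frac12r^\T(q^\T)'$ equals $z'-(u-s)z$, and by \eqref{qr}
\[
v'=(u-s)v+z(s^2+1+2J_p+4z)-2\mu z .
\]
Eliminating $v$, we get
\[
z''=2(u-s)z'+u'z+(-u^2+2su+4z-2\mu)z+2zJ_p .
\]
By the first equation, the bracket equals $u'-2J_p$. \QED

\begin{remark}
Eliminating $z$ from \eqref{uz} gives a third order equation for $u$, as in \cite{CdI}. There are two differences from the arXiv text of that paper. First, the term $2[z,J_p]$ is missing from the second equation in Theorem 3.3 there. The $(2,1)$ block of the compatibility condition of the Lax pair in that theorem also produces this term, so we regard its absence as an omission. Second, Theorem 3.4 there uses a right inverse $y^\dagger$ of a rectangular matrix $y$. We have completed $y$ to a square matrix instead, because the relation $y'=(y'y^\dagger)y$ holds only if the row space of $y$ is constant.
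\end{remark}

\subsection{All weights with a linear Pearson equation}

Let $G_0,G_1$ be complex $N\times N$ matrices, and suppose that the eigenvalues of $G_1$ have negative real parts. Let
\begin{equation}\label{pearson}
\pa_xE=E\,(xG_1+G_0),\qquad \det E(0)\ne0 .
\end{equation}
If those real parts are at most $-\kappa$, then Gronwall's inequality, in a norm adapted to $G_1$, gives $E=O(e^{-(\kappa-\varepsilon)x^2/2})$ for every $\varepsilon>0$. This class contains both families \eqref{fam}. It also contains $W=e^{-x^2}e^{xG^*}e^{xG}$ for every matrix $G$.

Put $\langle f,g\rangle=\int f^*(I-\chi_S)g\,dx$. Define $\xi_k(x;S)$, $X_k(S)$ and $H_k(S)$ by
\[
\xi_k=E(x)\,(x^kI+x^{k-1}X_k+\cdots),\qquad \langle\xi_k,\xi_l\rangle=\delta_{kl}H_k,
\]
where the bracket is a polynomial and $X_0=0$. For a matrix function $f$, let $f[S]$ be the matrix whose $j$-th row is the $j$-th row of $f(s_j)$. Our unknowns are
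\begin{gather*}
a=\xi_n[S],\qquad c=\xi_{n-1}[S]H_{n-1}^{-1},\\
H=H_n,\qquad L=H_{n-1}^{-1},\qquad X=X_n .
\end{gather*}
They are analytic in $S\in\R^N$. A subscript $\infty$ means that $\xi_k,X_k,H_k$ are computed for the weight without truncation. In this subsection a prime denotes $\sum_j\pa/\pa s_j$.

\begin{theorem}\label{thm3}
For every weight \eqref{pearson} and every $S$, with $\Theta=G_0+[G_1,X]$,
\begin{equation}\label{gen}
\begin{gathered}
\begin{aligned}
a'&=SaG_1+a\Theta-c\,(HG_1+G_1^*H),\\
c'&=-ScG_1^*-c\Theta^*+a\,(G_1L+LG_1^*),
\end{aligned}\\
H'=a^*a,\qquad L'=-c^*c,\qquad X'=-c^*a .
\end{gathered}
\end{equation}
The Fredholm determinant is given by
\begin{equation}\label{genF}
\begin{gathered}
(\log F_n)'=2\operatorname{Re}\Tr(nG_0-G_1X),\\
\log F_n(S)=2\operatorname{Re}\int_0^\infty t\,\Tr(G_1c^*a)(S+tI)\,dt .
\end{gathered}
\end{equation}
Suppose in addition that all eigenvalues of $G_1$ have real part $-1$. Then, on each line $S+tI$, this is the only solution of \eqref{gen} with $(a,c)=(a_\infty,c_\infty)+O(e^{-t^2})$ and $(H,L,X)\to(H_\infty,L_\infty,X_\infty)$ as $t\to+\infty$.
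\end{theorem}

\Proof Let $\D=\pa_x+\sum_j\pa/\pa s_j$. Then $f[S]'=(\D f)[S]$, and
\begin{equation}\label{leib}
\langle f,g\rangle'=\langle f',g\rangle+\langle f,g'\rangle+f[S]^*g[S]=\langle\D f,g\rangle+\langle f,\D g\rangle .
\end{equation}
Write $\xi=\xi_n$ and $\eta=\xi_{n-1}L$. The columns of $\xi_k'$ lie in $V_k$. So the first equality in \eqref{leib} gives $H_k'=\xi_k[S]^*\xi_k[S]$, and hence the equations for $H$ and $L$. Applied to $\langle\eta,\xi\rangle=0$, it gives $X'+c^*a=0$.

By \eqref{pearson}, the columns of $\D\xi_k$ lie in $V_{k+2}$. We find the two top terms of its expansion by comparing coefficients, and the others from the second equality in \eqref{leib}. Together with the three-term recurrence, this gives
\begin{align*}
\D\xi_k&=\xi_{k+1}G_1+\xi_k\beta_k-\xi_{k-1}H_{k-1}^{-1}G_1^*H_k,\\
x\xi_k&=\xi_{k+1}+\xi_k\alpha_k+\xi_{k-1}H_{k-1}^{-1}H_k,
\end{align*}
where $\beta_k=G_0+G_1X_k-X_{k+1}G_1$ and $\alpha_k=X_k-X_{k+1}$. Terms with $\xi_{-1}$ are omitted. Also $H_k\alpha_k$ is Hermitian, and \eqref{leib} gives
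\begin{equation}\label{Hk}
H_k'=H_k\beta_k+\beta_k^*H_k .
\end{equation}
Take $k=n$ and eliminate $\xi_{n+1}$. Since $\beta_n-\alpha_nG_1=\Theta$, we get
\[
\D\xi=x\xi G_1+\xi\Theta-\eta(HG_1+G_1^*H).
\]
For $k=n-1$, using \eqref{Hk} to differentiate $L$, we get
\begin{align*}
\D\eta&=\xi G_1L-\eta\beta_{n-1}^*-\xi_{n-2}H_{n-2}^{-1}G_1^*,\\
x\eta&=\xi L+\eta\alpha_{n-1}^*+\xi_{n-2}H_{n-2}^{-1}.
\end{align*}
Since $\beta_{n-1}-G_1\alpha_{n-1}=\Theta$, it follows that
\[
\D\eta=-x\eta G_1^*-\eta\Theta^*+\xi(G_1L+LG_1^*).
\]
Evaluate the formulas for $\D\xi$ and $\D\eta$ at $[S]$, and use $(xf)[S]=Sf[S]$. This completes \eqref{gen}.

By \eqref{gram}, $F_n$ is a constant multiple of $\prod_{k<n}\det H_k$. So \eqref{Hk} gives $(\log F_n)'=2\operatorname{Re}\sum_{k<n}\Tr\beta_k$. The sum telescopes to the first formula in \eqref{genF}. Differentiating, we find $(\log F_n)''=2\operatorname{Re}\Tr(G_1c^*a)$. Both $\log F_n$ and its derivative have Gaussian decay along $S+tI$, so the second formula follows.

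Under the additional hypothesis, the truncated moments differ from the full ones by $O(e^{-(1-\varepsilon)t^2})$. So our solution has the stated behavior. Let $Z$ be the difference of two such solutions. Integrating the last three equations from $+\infty$ shows that all components of $Z$ are $O(e^{-t^2})$. The eigenvalues of $\mathsf G=\diag(G_1,-G_1^*)$ have real parts $\pm1$. Hence there is a scalar product on row vectors for which $\operatorname{Re}(v\mathsf G,v)\ge-\frac32|v|^2$. Using it for the rows of $(a,c)$, we obtain $(|Z|^2)'\ge-(3t+C)|Z|^2$ for large $t$. Then $e^{3t^2/2+Ct}|Z|^2$ is nondecreasing and tends to $0$, so $Z=0$. \QED

The next two remarks explain why \eqref{gen} is a non-commutative Painlev\'e IV system.

\begin{remark}
Let $N=1$, $G_1=-1$, $G_0=0$ and $E(0)=1$. Then $ac+2HL$ is a first integral, and its value at $+\infty$ is $n$. The functions $u=a^2/H$ and $z=ac$ satisfy
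\[
u'=-u^2-2su+4z,\qquad z'=2z^2/u+uz-nu .
\]
Eliminating $z$ gives Painlev\'e IV:
\[
u''=\frac{(u')^2}{2u}+\frac32u^3+4su^2+2(s^2-2n-1)u .
\]
\end{remark}

\begin{remark}
System \eqref{gen} has a Lax pair. Put
\begin{gather*}
Q=(a,\ c),\qquad Q^\sharp=\begin{pmatrix}-c^*\\a^*\end{pmatrix},\qquad \mathcal R=Q^\sharp(x-S)^{-1}Q,\\
\mathsf A=\begin{pmatrix}\Theta&G_1L+LG_1^*\\-HG_1-G_1^*H&-\Theta^*\end{pmatrix}.
\end{gather*}
Then \eqref{gen} gives $Q'=SQ\mathsf G+Q\mathsf A$, $(Q^\sharp)'=-\mathsf GQ^\sharp S-\mathsf AQ^\sharp$ and $\mathsf A'=[\mathsf G,Q^\sharp Q]$. Therefore $\D\mathcal R=[\mathcal R,x\mathsf G+\mathsf A]+\mathsf A'$. This is the compatibility condition of
\[
\pa_x\Psi=\Psi(x\mathsf G+\mathsf A-\mathcal R),\qquad \Psi'=\Psi\mathcal R .
\]
For $S=sI$ there are one simple pole and one irregular point of Poincar\'e rank two, as for Painlev\'e IV. Isomonodromic systems of this kind are known \cite{JKT,Bo}; see also \cite{BS} for other matrix versions of Painlev\'e IV. What Theorem \ref{thm3} adds is their relation to $F_n$.
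\end{remark}

\section{Scaling limits at the edge}\label{sec4}

Put $\kappa_n=\sqrt2\,n^{1/6}$. A tilde now denotes the unitary rescaling
\[
\tilde K(x,y)=\kappa_n^{-1}K\big(\sqrt{2n}+x/\kappa_n,\ \sqrt{2n}+y/\kappa_n\big).
\]
The Airy kernel $K_\Ai(x,y)=\int_0^\infty\Ai(x+t)\Ai(y+t)\,dt$ defines an orthogonal projection. We let $K^0_n$ and $K_\Ai$ act componentwise on $L^2(\R,\C^N)$. We use the classical scalar result (see \cite{TW1,JM}): for every fixed $s\in\R$ and $j\in\mathbb Z$,
\begin{equation}\label{scalar}
\chi_s\tilde K^0_{n+j}\chi_s\longrightarrow\chi_sK_\Ai\chi_s\quad\text{in trace norm.}
\end{equation}

\subsection{Polynomial factors}

\begin{theorem}\label{thm4}
Let $E=e^{-x^2/2}Y$, where $Y$ is any fixed matrix polynomial with $\det Y\not\equiv0$. Then $\chi_s\tilde K_n\chi_s\to\chi_sK_\Ai\chi_s$ in trace norm, for every $s$.
\end{theorem}

\Proof Let $m=\deg Y$, $m'=(N-1)m$, $\delta=\det Y$ and $l=\deg\delta$. Then $V_n\subset\Ran K^0_{n+m}$, so $K^0_{n+m}-K_n$ is an orthogonal projection of rank $mN$. Let $f$ be a unit vector in its range.

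The identity $\delta I=Y\operatorname{adj}Y$ shows that $\delta\Ran K^0_{n-m'}\subset V_n$. Hence $g=\bar\delta f$ lies in the range of $K^0_{n+m+l}-K^0_{n-m'}$. The three-term recurrence gives $\|g\|\le Cn^{l/2}$. Let $\chi$ be the indicator of $x\ge\sqrt{2n}+s/\kappa_n$. On this set $|\delta|\ge C^{-1}n^{l/2}$ for large $n$. Therefore
\[
\|\chi f\|^2\le Cn^{-l}\|\chi g\|^2\le C\Tr\chi\big(K^0_{n+m+l}-K^0_{n-m'}\big)\chi .
\]
The right side tends to $0$ by \eqref{scalar}. Summing over an orthonormal basis, we see that the positive operator $\chi(K^0_{n+m}-K_n)\chi$ has trace tending to $0$. Now apply \eqref{scalar} again. \QED

\subsection{A non-scalar limit and Painlev\'e II}

Let $G=iCbC^{-1}$, with $C$ invertible and $b$ real and diagonal. Consider
\begin{equation}\label{crit}
E(x)=e^{-x^2/2}e^{\kappa_nxG},\qquad W(x)=e^{-x^2}e^{\kappa_nxG^*}e^{\kappa_nxG}.
\end{equation}
The matrix $Y(x)=e^{xG}$ and its inverse are bounded on $\R$. Let $K_G$ be the orthogonal projection onto $Y\Ran K_\Ai$.

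\begin{theorem}\label{thm5}
For the weights \eqref{crit} the following statements hold.
\begin{enumerate}
\item For every $s$, $\chi_s\tilde K_n\chi_s\to\chi_sK_G\chi_s$ in trace norm.
\item There are smooth $N\times N$ matrix functions $q,\Gamma$ on $\R$ such that
\begin{equation}\label{P2}
q''=sq+2qq^*q+2iq'b+q\Gamma,\qquad \Gamma'=2i[b,q^*q],
\end{equation}
and $\det(\Id-\chi_sK_G)=\exp\big(-\int_s^\infty(x-s)\Tr(q^*q)\,dx\big)$.
\item There is a measurable unitary matrix function $O(x)$ that makes $O(x)^*K_G(x,y)O(y)$ diagonal if and only if $G+G^*=0$.
\end{enumerate}
\end{theorem}

For example, $G=\left(\begin{smallmatrix}0&2\\-1/2&0\end{smallmatrix}\right)$ gives real $2\times2$ weights whose limit kernel is not a direct sum of scalar kernels in any unitary gauge.

\medskip
\Proof \emph{Part 1.} Put $P_n=\tilde K_n^0$ and $\Omega=Y^*Y$. A constant right factor in $E$ does not change $V_n$, so the rescaled space $V_n$ is $Y\Ran P_n$. Hence
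\[
\tilde K_n=YP_nZ_n^{-1}P_nY^*,\qquad Z_n=P_n\Omega P_n+\Id-P_n .
\]
The same formula, with $K_\Ai$ in place of $P_n$, gives $K_G$. By \eqref{scalar}, $P_n\to K_\Ai$ weakly. The convergence is strong, because all these operators are orthogonal projections. The $Z_n$ are uniformly bounded below, so $Z_n^{-1}$ converges strongly too. The Hilbert--Schmidt norms of $\chi_sP_n$ converge to that of $\chi_sK_\Ai$ by \eqref{scalar}. With strong convergence, this gives $\chi_sP_n\to\chi_sK_\Ai$ in Hilbert--Schmidt norm. Since $\chi_s$ commutes with $Y$, Part 1 follows.

\emph{Part 2: the kernel.} Let $\mathcal Fg(x)=\frac1{2\pi}\int e^{i\lambda x}g(\lambda)\,d\lambda$, and let $\mathrm H^2$ be the $\C^N$-valued Hardy space of the upper half-plane. The integral formula for $\Ai$ gives $\Ran K_\Ai=\mathcal F(e^{i\lambda^3/3}\mathrm H^2)$. Since $\mathrm H^2$ is invariant under real shifts,
\[
\Ran K_G=\mathcal F\big(e^{i\lambda^3/3}D\,\mathrm H^2\big),\qquad D=Ce^{i\theta},\qquad \theta=b^2\lambda-b\lambda^2 .
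\]
We use the matrix factorization theorem \cite{WM}: a positive matrix function on $\R$ that is bounded and has a bounded inverse equals $\Delta^*\Delta$, with $\Delta^{\pm1}$ bounded and analytic in the upper half-plane. Apply it to $D^*D$. Then $U=D\Delta^{-1}$ is unitary on $\R$, and $D\,\mathrm H^2=U\,\mathrm H^2$.

On $\R$ we also have $U=(C^*)^{-1}e^{i\theta}\Delta(\bar\lambda)^*$. The two expressions for $U$ are analytic and locally bounded in the upper and lower half-planes respectively. So $U$ is entire by Morera's theorem, and its inverse is $U(\bar\lambda)^*$. In the upper half-plane,
\begin{equation}\label{logU}
U^{-1}U'=i\Delta\theta'\Delta^{-1}-\Delta'\Delta^{-1},
\end{equation}
and a similar formula holds in the lower one. Cauchy's estimates give $U^{-1}U'=O(1+|\lambda|+|\operatorname{Im}\lambda|^{-1})$. Apply the maximum principle to $(\lambda^2-\varrho^2)U^{-1}U'$ on $|\lambda|\le\varrho$. It shows that $U^{-1}U'=O(\varrho)$ on $|\lambda|\le\varrho/2$. By Liouville's theorem,
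\[
U^{-1}U'=i(\Gamma_\infty-2\beta\lambda),
\]
where $\Gamma_\infty$ and $\beta$ are Hermitian because $U$ is unitary on $\R$. Letting $\lambda\to i\infty$ in \eqref{logU} gives $\beta=\lim\Delta b\Delta^{-1}$. So $\beta$ and $b$ have the same characteristic polynomial. After multiplying $U$ on the right by a constant unitary matrix, we may assume $\beta=b$.

For $\tau>0$, the function $e^{i\lambda^3/3}U$ is bounded in the strip $0\le\operatorname{Im}\lambda\le\tau$ and has Gaussian decay on its upper edge. Hence
\[
\varphi(x)=\frac1{2\pi}\int_{\R+i\tau}e^{i\lambda x+i\lambda^3/3}U(\lambda)\,d\lambda
\]
is independent of $\tau$. It decays at $+\infty$, with all its derivatives, faster than any exponential. By Plancherel's theorem and a shift of contour, $h\mapsto\int_0^\infty\varphi(\cdot+t)h(t)\,dt$ is an isometry of $L^2(\R_+,\C^N)$ onto $\Ran K_G$. Integration by parts gives an equation for $\varphi$. We obtain
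\begin{gather}
K_G(x,y)=\int_0^\infty\varphi(x+t)\varphi(y+t)^*dt,\qquad \varphi''=x\varphi+2i\varphi'b+\varphi\Gamma_\infty,\label{KG}\\
(x-y)K_G(x,y)=\varphi(x)\varphi'(y)^*-\varphi'(x)\varphi(y)^*+2i\varphi(x)b\varphi(y)^* .\label{CDG}
\end{gather}
For \eqref{CDG}, note that $\pa_x+\pa_y$ has the same effect on both sides, by \eqref{KG}, and that both sides decay at $+\infty$.

\emph{Part 2: the equation.} The elements of $\Ran K_G$ are entire, so none of them except $0$ is supported in $[s,\infty)$. As $\chi_sK_G\chi_s$ is compact, $\Id-\chi_sK_G\chi_s$ is invertible. Thus Appendix \ref{app} applies, with $\dot K=-\varphi(x)\varphi(y)^*$. Put
\[
q=(\rho\varphi)(s),\quad q_1=(\rho\varphi')(s),\quad q_2=(\rho\varphi'')(s),\quad
w=\langle\varphi,\rho\varphi\rangle_s,\quad v=\langle\varphi,\rho\varphi'\rangle_s .
\]
Formulas \eqref{A1} and \eqref{A2} give $\frac{d}{ds}R(s,s)=-qq^*$, which proves the formula for the determinant. They also give
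\[
q'=q_1-qw,\qquad q_1'=q_2-qv,\qquad w'=-q^*q=v+v^*-w^2 .
\]
From \eqref{KG}, \eqref{CDG} and \eqref{A3} we get
\[
q_2=sq-qv^*+q_1w-2iqbw+2iq_1b+q\Gamma_\infty .
\]
Substitute this and $q_1=q'+qw$ in $q''=q_2-qv-q'w+qq^*q$. The result is \eqref{P2}, with $\Gamma=\Gamma_\infty-2i[b,w]$.

\emph{Part 3.} If $G+G^*=0$, then $Y$ is unitary and we take $O=Y$.

For the converse, we first recall a standard argument about multipliers. The range of the scalar projection $K_\Ai$ consists of entire functions. Evaluation at any $\zeta\in\C$ is a bounded nonzero functional on it. If a bounded function $\mu$ multiplies this space into itself, then $\mu$ is therefore entire. Evaluating $\mu^kf$ at $\zeta$ and letting $k\to\infty$ gives $|\mu(\zeta)|\le\|\mu\|_{L^\infty(\R)}$. So $\mu$ is constant.

Now suppose that $O$ exists. The multiplication operators $Oe_je_j^\T O^*$ commute with $K_G$. Hence the bounded functions $\mu_j=Y^{-1}Oe_je_j^\T O^*Y$ preserve $\Ran K_\Ai$, and so they are constant. Since $Y\mu_jY^{-1}$ is Hermitian, $\Omega(x)\mu_j=\mu_j^*\Omega(x)$ for all $x$. Taking $x=0$ shows that the $\mu_j$ are rank-one orthogonal projections with sum $I$. They commute with every $\Omega(x)$, so $\Omega(x)$ is diagonal in a fixed basis.

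Its diagonal entries are real-valued finite sums of exponentials $e^{i\omega x}$, $\omega\in\R$, and their product is $\det\Omega=1$. Their largest frequencies are nonnegative and add up to $0$. So all the entries are constant, and $G+G^*=\Omega'(0)=0$. \QED

\section{Concluding remarks}

The relation with non-commutative Painlev\'e IV now holds for both families of \cite{CdI} in every size, and for all weights \eqref{pearson}. Three limitations should be noted. In Theorem \ref{thm3} the equations and the formulas for $F_n$ hold for the whole class, but we have characterized the solution by its asymptotics only under the additional spectral hypothesis. For polynomial factors outside the class \eqref{pearson} we have found the edge limit, but we do not derive an equation at finite $n$. Finally, the non-scalar limit of Theorem \ref{thm5} uses a weight that varies with $n$. Theorem \ref{thm4} shows that no fixed polynomial factor can replace it. We do not claim that $K_G$ is the matrix Airy kernel of \cite{BC}.

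\appendix
\section{Resolvent identities}\label{app}

We recall the identities of \cite{TW1,TW2} in matrix form. Let $K(x,y)=K(y,x)^*$ be a smooth kernel which, with all its derivatives, decays faster than any power in every quadrant $[s,\infty)^2$. Assume that $\Id-K$ is invertible on $L^2((s,\infty),\C^N)$ for every $s$.

For a smooth $f$ with the same decay, let $\rho f$ be the solution on $\R$ of
\[
\rho f=f+\int_s^\infty K(\cdot,y)(\rho f)(y)\,dy .
\]
Put $R(\cdot,y)=\rho K(\cdot,y)$ and $\langle g,f\rangle_s=\int_s^\infty g^*f\,dx$. All compositions of kernels below are taken over $(s,\infty)$. Differentiating with respect to the endpoint gives
\begin{equation}\label{A1}
\begin{gathered}
\pa_s(\rho f)(x)=-R(x,s)(\rho f)(s),\qquad \pa_sR(x,y)=-R(x,s)R(s,y),\\
\pa_s\log\det(\Id-\chi_sK)=\Tr R(s,s),\qquad \pa_s\langle g,\rho f\rangle_s=-(\rho g)(s)^*(\rho f)(s).
\end{gathered}
\end{equation}
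Alternatively, translate $(s,\infty)$ to $(0,\infty)$ and differentiate the translated kernel. With $\dot K=(\pa_x+\pa_y)K$, this gives
\begin{equation}\label{A2}
\begin{gathered}
\frac d{ds}\big[(\rho f)(s)\big]=(\rho f'+\rho\dot K\rho f)(s),\qquad \frac d{ds}R(s,s)=(\rho\dot K\rho)(s,s),\\
\pa_s\langle g,\rho f\rangle_s=\langle g',\rho f\rangle_s+\langle g,\rho f'+\rho\dot K\rho f\rangle_s .
\end{gathered}
\end{equation}
Finally, the commutator of the resolvent with multiplication by $x$ is
\begin{equation}\label{A3}
[x,\rho]=\rho\,[x,K]\,\rho,\qquad\text{with kernel }(x-y)R(x,y).
\end{equation}

\end{document}
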